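\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rh}{\tilde{\mathrm{H}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Homology of the Musiker--Reiner Complexes \\ via Polynomial Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n=p_0\cdots p_k$ be a product of distinct primes and let $Y$ be the join
of discrete sets of sizes $p_0,\ldots,p_k$. Extending a theorem of Musiker and
Reiner, Meshulam expressed the integral homology and cohomology of a family of
subcomplexes of $Y$ through the coefficients of the cyclotomic polynomial
$\Phi_n$. We derive his theorem from reduction modulo $\Phi_n$ and the exact
sequence of a pair. The proof uses neither the Fourier transform nor the
irreducibility of $\Phi_n$.
\end{abstract}

\section{Introduction}

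Let $n=p_0\cdots p_k$, where the $p_i$ are distinct primes, and let
$$Y=\Z_{p_0}*\cdots*\Z_{p_k}$$
be the join of the discrete sets $\Z_{p_i}=\Z/p_i\Z$. By the Chinese remainder
theorem, the $k$-simplices of $Y$ can be listed and oriented as
$$\sigma_j=[\,j \bmod p_0,\ldots,j \bmod p_k\,],\qquad 0\le j\le n-1 .$$
All homology and cohomology groups below are reduced and have integer
coefficients. For a set $S$ of nonnegative integers, $\Z[S]$ denotes the
additive subgroup of $\Z[z]$ spanned by $\{z^j:j\in S\}$. We write a
$k$-cochain $f$ of $Y$ as the polynomial $\sum_j f(\sigma_j)z^j$, so that
$C^k(Y)=\Z[\{0,\ldots,n-1\}]$.

Recall that the cyclotomic polynomial
$$\Phi_n(z)=\prod_{\zeta}(z-\zeta)=\sum_{j=0}^{\varphi(n)}c_jz^j ,$$
where $\zeta$ runs over the primitive $n$-th roots of unity, has integer
coefficients and degree $\varphi(n)=\prod_{i=0}^k(p_i-1)$. Nothing else about
$\Phi_n$ will be needed. It is related to $Y$ as follows.

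\begin{proposition}\label{top}
Reduction of $k$-cochains modulo $\Phi_n$ induces an isomorphism of abelian
groups
$$\rh^k(Y)\cong \Z[z]/(\Phi_n).$$
\end{proposition}

Put $I=\{0,\ldots,\varphi(n)\}$. For $A\subset I$, let $K_A$ consist of the
full $(k-1)$-skeleton of $Y$ and the simplices $\sigma_j$ with $j\in A$ or
$\varphi(n)<j<n$. These complexes were defined by Musiker and Reiner
\cite{MR}, who computed the homology of $K_{\{j\}}$ and found that
$\rh_{k-1}(K_{\{j\}})\cong\Z/c_j\Z$. Meshulam \cite{Mes} then treated all $A$.
Write $c_A=(c_j)_{j\in A}\in\Z^A$ and let $d_A$ be the greatest common divisor
of the entries of $c_A$, with $d_A=0$ when $c_A=0$.

\begin{theorem}[Meshulam]\label{main}
Every $A\subset I$ satisfies
$$
\rh^i(K_A)\cong
\begin{cases}
\Z & i=k-1,\ d_A=0,\\
\Z^{|A|} & i=k,\ d_A=0,\\
\Z^{|A|-1}\oplus\Z/d_A\Z & i=k,\ d_A\neq0,\\
0 & \text{otherwise,}
\end{cases}
$$
and
$$
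\rh_i(K_A)\cong
\begin{cases}
\Z/d_A\Z & i=k-1,\\
\Z^{|A|} & i=k,\ d_A=0,\\
\Z^{|A|-1} & i=k,\ d_A\neq0,\\
0 & \text{otherwise.}
\end{cases}
$$
\end{theorem}

The purpose of this note is to simplify the proof of Theorem \ref{main}. The
argument of \cite{MR} for $|A|=1$ rests on matroid duality and simplicial
spanning trees. The shortest earlier proof we know is that of \cite{Mes}. It
describes the coboundaries by the Fourier transform on $\prod_i\Z_{p_i}$,
transfers this description to $\Z_n$, and reduces it to a single equation using
the transitivity of the Galois group on the primitive roots, that is, the
irreducibility of $\Phi_n$. It then finds generators and relations for
$\rh^k(K_A)$, and reaches degree $k-1$ with the help of the Euler--Poincar\'e
relation.

We make two changes. First, we map cochains directly onto $\Z[z]/(\Phi_n)$,
which is free of rank $\varphi(n)$ just because $\Phi_n$ is monic. This removes
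both Fourier transforms and the Galois theory. Second, we describe $K_A$ by the
simplices it lacks. Their indices all lie in $I$, so the simplices $\sigma_j$
with $j>\varphi(n)$ do not enter the computation, and the two cohomology groups
appear together as the kernel and cokernel of one map.

The ingredients have earlier sources. The rational form of Proposition
\ref{top}, including the observation that coboundaries are vanishing sums of
roots of unity, is due to Martin and Reiner \cite{MaR}. Granted the
irreducibility of $\Phi_n$, the integral form is equivalent to the squarefree
case of the R\'edei--de Bruijn--Schoenberg theorem on such sums (see
\cite[Theorem 2.2]{LL}). The device of combining a rank count with the freeness
of $\rh^k(Y)$ comes from \cite{Mes}, as does the order of work, cohomology
before homology. The coefficients of a monic polynomial $f$ are read off from
quotients of $\Z[z]/(f)$ in \cite[Section 2]{MR}. We do not assume any of these
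results.

Section \ref{s:top} contains the proof of Proposition \ref{top}. In Section
\ref{s:main} we deduce Theorem \ref{main} and add two remarks.

\section{$k$-Cochains Modulo $\Phi_n$}\label{s:top}

As in \cite{Mes}, we start from the standard fact that
\begin{equation}\label{join}
\rh^k(Y)\cong\Z^{\varphi(n)},\qquad \rh^i(Y)=0\quad\text{for } i\neq k .
\end{equation}
(Up to a shift of degree, the augmented cochain complex of $Y$ is the tensor
product of the complexes $\Z\to\Z^{p_i}$, $1\mapsto(1,\ldots,1)$. Each factor
is the direct sum of the contractible complex $\Z\xrightarrow{1}\Z$ and a copy
of $\Z^{p_i-1}$ in the top degree. This gives (\ref{join}).)

\medskip\noindent
{\bf Proof of Proposition \ref{top}:}
Let $\tau$ be a $(k-1)$-simplex of $Y$, let $\Z_{p_i}$ be the factor in which
it has no vertex, and put $m=n/p_i$. The $j$ with $\tau\subset\sigma_j$ form a
residue class modulo $m$, say that of $a\in\{0,\ldots,m-1\}$. The coboundary of
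the indicator cochain of $\tau$ is therefore
$$\pm\left(z^a+z^{a+m}+\cdots+z^{a+(p_i-1)m}\right)
=\pm z^a\,\frac{z^n-1}{z^m-1}.$$
This polynomial vanishes at every primitive $n$-th root of unity, so the monic
polynomial $\Phi_n$ divides it in $\Z[z]$. Hence reduction modulo $\Phi_n$
defines a homomorphism $\rh^k(Y)\to\Z[z]/(\Phi_n)$.

By division with remainder, the target is free with basis
$1,z,\ldots,z^{\varphi(n)-1}$, and this basis lies in the image. By
(\ref{join}), our map is thus a surjection between free abelian groups of the
same finite rank, and so it is an isomorphism. \qed

\section{The Cohomology and Homology of $K_A$}\label{s:main}

\noindent
{\bf Proof of Theorem \ref{main}:}
The group $\Z[I]$ maps onto $\Z[z]/(\Phi_n)$, and the only multiples of
$\Phi_n$ of degree at most $\varphi(n)$ are its constant multiples. Proposition
\ref{top} can therefore be written as $\rh^k(Y)\cong\Z[I]/\Z\Phi_n$.

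Let $B=I\setminus A$. The simplices of $Y$ missing from $K_A$ are exactly the
$\sigma_j$ with $j\in B$, so the cochain complex of the pair $(Y,K_A)$ is the
single group $\Z[B]$ in degree $k$. By (\ref{join}), the long exact sequence of
the pair gives $\rh^i(K_A)=0$ for $i\neq k-1,k$, and what remains of it is
$$
0\longrightarrow\rh^{k-1}(K_A)\longrightarrow\Z[B]\longrightarrow
\Z[I]/\Z\Phi_n\longrightarrow\rh^k(K_A)\longrightarrow0 .
$$
The middle map is induced by the inclusion of cochains $\Z[B]\subset\Z[I]$.
Taking its kernel and cokernel, we get
\begin{align*}
\rh^{k-1}(K_A)&\cong\Z[B]\cap\Z\Phi_n ,\\
\rh^{k}(K_A)&\cong\Z[I]/(\Z[B]+\Z\Phi_n)\cong\Z^A/\Z c_A .
\end{align*}
If $c_A=0$, then $\Phi_n\in\Z[B]$ and these groups are $\Z$ and $\Z^{|A|}$. If
$c_A\neq0$, then the first group is $0$. The second is
$\Z^{|A|-1}\oplus\Z/d_A\Z$, since the primitive vector $c_A/d_A$ belongs to a
basis of $\Z^A$. This is the stated cohomology.

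By the universal coefficient theorem \cite[Corollary 3.3]{Hat}, the group
$\rh_i$ of a finite complex has the same rank as $\rh^i$ and the same torsion
as $\rh^{i+1}$. This gives the stated homology. \qed

\bigskip\noindent
{\bf Remark 1:}
The proof also works when $p_0,\ldots,p_k\geq2$ are only pairwise coprime.
Replace the primitive roots by the numbers $e^{2\pi\sqrt{-1}\,j/n}$ with $j$
divisible by no $p_i$. There are $N=\prod_i(p_i-1)$ of them, and they are the
common roots of the polynomials $(z^n-1)/(z^{n/p_i}-1)$. The monic greatest
common divisor $Q$ of these polynomials thus has degree $N$, and it lies in
$\Z[z]$ by Gauss's lemma. It is the inclusion--exclusion polynomial of Bachman
\cite{Bac}. Proposition \ref{top}, Theorem \ref{main} and their proofs hold
with $Q$ and $N$ in place of $\Phi_n$ and $\varphi(n)$, although $Q$ may be
reducible. For instance, $(p_0,p_1)=(3,4)$ gives $Q=\Phi_6\Phi_{12}$.

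\bigskip\noindent
{\bf Remark 2:}
The Fourier description of coboundaries in \cite{Mes} was not needed above, but
it too has a short direct proof. Let $G=G_0\times\cdots\times G_k$ be a product
of finite abelian groups. The assertion is that $f:G\to\Z$ is an integral
$k$-coboundary of $G_0*\cdots*G_k$ if and only if
$\widehat f(\chi)=\sum_{g}f(g)\chi(g)$ vanishes for every character
$\chi=(\chi_0,\ldots,\chi_k)$ with all $\chi_i$ nontrivial. The version for
subcomplexes with full $(k-1)$-skeleton follows by restriction.

The coboundaries are the sums $f_0+\cdots+f_k$ in which $f_i:G\to\Z$ does not
depend on the coordinate $g_i$ (compare the cyclotomic arrays of \cite{CS}).
Summing over $g_i$ first shows that $\widehat{f_i}(\chi)=0$ when $\chi_i$ is
nontrivial, which proves one direction. For the other, let $E_i$ be the
operator on functions that substitutes $0$ for $g_i$. These operators commute.
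If $\widehat f$ vanishes as stated, then by Fourier inversion $f$ is a complex
combination of characters, each fixed by some $E_i$. Hence
$\prod_{i}(1-E_i)f=0$, and the usual telescoping form of inclusion--exclusion
gives
$$f=\sum_{i=0}^k E_i\prod_{j<i}(1-E_j)\,f .$$
The $i$-th term is integer valued and independent of $g_i$, as required.

\end{document}
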